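\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{^{\mathsf T}}

\title{A zero--one law for the diffraction patterns of modified quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bragg peaks of a Fibonacci chain are known to stay in place when its two atomic spacings are varied. We determine which ergodic sequences behave in this way, and prove that for every other ergodic sequence almost every choice of spacings destroys all Bragg peaks except the central one. The same alternative holds for shape changes of any ergodic structure of finite local complexity, in any dimension. No self-similarity or acceptance window is assumed. The exceptional null set can have full Hausdorff dimension.
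\end{abstract}

\section{Introduction}

Sharp peaks in a diffraction pattern are the usual evidence of long range order in a solid. An aperiodic structure, however, is specified by two kinds of data: the combinatorial arrangement of its units, and their sizes and shapes. The arrangement alone does not determine the pattern, and one would like to know when the peaks are insensitive to the geometry.

Buczek, Sadun and Wolny \cite{BSW} settled this for the Fibonacci sequence with spacings $A$ and $B$ and fixed density. For every ratio $\kappa=A/B$ the pattern is discrete and its peaks lie in the same countable set. The intensities depend smoothly on $\kappa$, and they are periodic exactly when $\kappa$ is rational.

Here we treat an arbitrary ergodic sequence on a finite alphabet. Let $p_n$ count the letters of each type among $n$ consecutive terms, and let $m$ be the vector of letter frequencies. We show that there are only two possibilities. If $p_n-nm$ is bounded in probability, then for \emph{every} choice of spacings there are strong Bragg peaks, lying in one fixed countable group, with intensities that vary continuously. If it is not, then for \emph{almost every} choice of spacings there is no Bragg peak except at the origin. This alternative holds in all dimensions (Theorem~\ref{th:law}). It follows from a statement about arbitrary analytic families of deformations: the peaks of a typical member lie in a countable group that does not depend on the parameter (Theorem~\ref{th:main}). As a consequence we characterize the sequences whose pattern is discrete for all spacings, and those whose intensities are continuous (Theorem~\ref{th:chains}).

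Both kinds of behavior have been seen before, under additional hypotheses. On the stable side, deformed model sets have discrete patterns with computable intensities \cite{BD,BL05}; see \cite{BGM,BGKMM} for recent accounts, including the Hat and Spectre tilings. Sadun \cite{Sadun}, extending \cite{RS}, proved that all length changes give topologically conjugate tiling spaces, up to scale, if and only if the letter counts have bounded discrepancy. That theorem does not say what happens to the peaks otherwise. On the unstable side, the closest results are those of Clark and Sadun \cite{CS1,CS2}. They found that generic changes of size or shape make a \emph{substitution} tiling space (topologically) weakly mixing, when the substitution has suitable large eigenvalues. Weak mixing for typical parameters is also known for suspensions of typical interval exchanges \cite{AF} and, with rates, for classes of random substitution and pseudo-self-similar tilings \cite{Trevino,ST}. Step functions over circle rotations were analyzed arithmetically in \cite{GP}. These arguments rest on a hierarchy or a renormalization scheme. To our knowledge the alternative has not been established for general ergodic structures, even for sequences on two letters.

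Our argument uses only the ergodic theorem and elementary measure theory. It borrows from Moore and Schmidt \cite{MS}, whose work on coboundaries can be used to exclude a peak at any \emph{prescribed} wave vector for almost every $\kappa$. That is not enough, since there are uncountably many wave vectors and a peak might move with $\kappa$. The new step is to show that peaks can move only with zero velocity, and that this suffices to reach the same conclusion.

\section{The Modified Structures}

We write $e(s)=\exp(2\pi i s)$, and $C$ denotes constants. Let $\Omega$ be a compact translation invariant space of Delone sets in $\R^d$ of finite local complexity, whose points (atoms) may carry finitely many labels. Put $T_x\omega=\omega-x$. Fix an ergodic probability measure $\mu$ on $\Omega$, with expectation $\E$, and choose the unit of length so that the density of atoms is $1$.

A \emph{lift} is a translation invariant local rule that assigns a vector $c_\omega(x,y)\in\R^r$ to each pair of atoms $x,y\in\omega$, in such a way that
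\begin{equation}
c_\omega(x,y)+c_\omega(y,z)=c_\omega(x,z),\qquad |c_\omega(x,y)|\le C|x-y|,\qquad L_0\,c_\omega(x,y)=y-x
\end{equation}
for a fixed linear map $L_0:\R^r\to\R^d$. Local means that $c_\omega(x,y)$ is determined by the labeled pattern within distance $C(1+|x-y|)$ of $x$. The lift is \emph{integral} if its values lie in $\Z^r$. There are three standard integral examples.
\begin{itemize}
\item For a sequence of letters placed on $\Z$, take the population vector of the word between $x$ and $y$.
\item For the vertices of a polyhedral tiling, count the edges of each type along a path from $x$ to $y$, modulo boundaries of faces and torsion. Linear maps $\R^r\to\R^d$ are then the shape parameters of \cite{CS2}.
\item For any Delone set of finite local complexity, take the coordinates of $y-x$ in a basis of the group generated by the interatomic vectors. This is the address map of \cite{Lagarias}.
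\end{itemize}

Let $x^*$ be the atom of $\omega$ nearest to $x\in\R^d$, with ties broken lexicographically, and set $c(x,\omega)=c_\omega(0^*,x^*)$. Then
\begin{equation}
c(x+y,\omega)=c(x,\omega)+c(y,T_x\omega),\qquad |c(x,\omega)|\le C(1+|x|). \label{eq:cocycle}
\end{equation}
The mean of $c(x,\cdot)$ is additive and locally bounded in $x$, so it equals $Mx$ for a linear map $M:\R^d\to\R^r$. We call
\begin{equation}
D(x,\omega)=c(x,\omega)-Mx
\end{equation}
the \emph{fluctuation} of the lift. We often omit the argument $\omega$. Since $L_0c(x)=x^*-0^*$ stays within a bounded distance of $x$, we have $L_0M=\mathrm{Id}$, and $L_0D$ is bounded.

\begin{lem}\label{lem:erg}
As $|x|\to\infty$, $D(x,\omega)=o(|x|)$ for almost every $\omega$, and $\E|D(x)|=o(|x|)$.
\end{lem}

\begin{proof}
For $v\in\mathbb{Q}^d$, Birkhoff's theorem shows that $c(nv,\omega)/n$ converges almost surely. By (\ref{eq:cocycle}), $c(nv,T_y\omega)-c(nv,\omega)$ is bounded in $n$, so the limit is translation invariant. Hence it equals its mean $Mv$. Since $|D(x)-D(y)|\le C(1+|x-y|)$, approximating $x/|x|$ by finitely many rational vectors gives the first claim. Bounded convergence gives the second.
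\end{proof}

A linear map $L:\R^r\to\R^d$ is an \emph{admissible projection} if $LM=\mathrm{Id}$ and there are $b,b'>0$ with $|Lc(x,\omega)|\ge b|x|-b'$ for all $x,\omega$. The first condition fixes the density and the macroscopic shape, and the second prevents collapse. The admissible projections form an open subset, containing $L_0$, of the affine space $\{L: LM=\mathrm{Id}\}$. ``Almost every $L$'' refers to Lebesgue measure on this space. The \emph{modified structure} has unit scatterers at the points $Lc(x,\omega)$, $x\in\omega$.

By Lemma~\ref{lem:erg}, $Lc(x,\omega)=x+o(|x|)$. We may therefore compute the autocorrelation of the modified structure by averaging over balls $B_R$ in the original one:
\begin{equation}
\gamma_L(f)=\lim_{R\to\infty}\frac1{\operatorname{vol}B_R}\sum_{x,y\in\omega\cap B_R}f\big(Lc_\omega(x,y)\big),\qquad f\in C_c(\R^d). \label{eq:auto}
\end{equation}
The limit depends only on the patch frequencies. It is thus the same for almost every $\omega$, and for every $\omega$ if $\Omega$ is uniquely ergodic. The diffraction pattern is the positive, translation bounded measure $\widehat\gamma_L$ \cite{Hof}. The intensity at $k$ is $I_L(k)=\widehat\gamma_L(\{k\})$, and $k$ is a \emph{Bragg peak} if $I_L(k)>0$. The pattern is \emph{discrete} if $\widehat\gamma_L$ is a pure point measure.

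\section{Superspace Analysis of the Modified Structures}

For the Fibonacci chain, all the modified patterns are sections of a single pattern in the plane \cite{BSW}. We first show that the same is true of the Bragg peaks in general. For $\theta\in\R^r$, the operators
\begin{equation}
(U^\theta_xf)(\omega)=e\big(-\theta\cdot c(x,\omega)\big)\,f(T_x\omega)
\end{equation}
form a unitary representation of $\R^d$ on $L^2(\mu)$. Let $Q_\theta$ be the orthogonal projection onto its fixed vectors, and let
\[
H=\{\theta\in\R^r: Q_\theta\ne0\}.
\]
By ergodicity, fixed vectors have constant modulus and any two are proportional. For $\theta\in H$ we choose $\varphi_\theta$ with
\begin{equation}
|\varphi_\theta|=1,\qquad \varphi_\theta\circ T_x=e\big(\theta\cdot c(x)\big)\,\varphi_\theta\quad\text{for all }x. \label{eq:phi}
\end{equation}
Multiplying solutions shows that $H$ is a group.

Let $\chi\ge0$ be continuous, with integral $1$, and supported in the open ball about $0$ whose radius is half the minimal interatomic distance. Put $F(\omega)=\sum_{x\in\omega}\chi(x)$. Then $\E F=1$, and we write $\langle f\rangle=\E[Ff]$ for this average over atoms. The next lemma is a version of the relation between intensities and eigenfunctions found in \cite{Dworkin,Lenz}.

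\begin{lem}\label{lem:section}
Let $L$ be admissible and $\theta=L\tr k$. Then $I_L(k)=|\langle\varphi_\theta\rangle|^2$ if $\theta\in H$, and $I_L(k)=0$ otherwise.
\end{lem}

\begin{proof}
The ergodic theorem turns (\ref{eq:auto}) into $\gamma_L(f)=\E\sum_{x,y\in\omega}\chi(x)f(Lc_\omega(x,y))$. Insert the factor $\int\chi(y-z)\,dz=1$. If $\chi(x)\chi(y-z)\ne0$, then $x=0^*$ and $y=z^*$. Hence
\[
\gamma_L(f)=\int\E\big[F\cdot(F\circ T_z)\cdot f(Lc(z))\big]\,dz .
\]
Take $\psi\in C_c^\infty(\R^d)$ with integral $1$, and let $f_R(z)=R^{-d}\psi(z/R)e(-k\cdot z)$. Then $\gamma_L(f_R)=\int\widehat\psi(R(k-q))\,d\widehat\gamma_L(q)$, which tends to $I_L(k)$ by dominated convergence. On the other hand,
\[
\gamma_L(f_R)=R^{-d}\int\E\big[F\cdot U_z^\theta F\cdot\psi(Lc(z)/R)\big]\,dz .
\]
Now replace $\psi(Lc(z)/R)$ by $\psi(z/R)$. By admissibility, both vanish unless $|z|\le CR$. Since $Lc(z)-z=LD(z)$, the error is at most $CR^{-d-1}\int_{|z|\le CR}\E|D(z)|\,dz$, which tends to $0$ by Lemma~\ref{lem:erg}. By the mean ergodic theorem the new expression tends to $\|Q_\theta F\|^2$. This is the stated value.
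\end{proof}

The problem is thus to decide when the subspace $L\tr\R^d$ meets $H$ away from the origin. One part of $H$ is easy to describe. A family of random variables is \emph{tight} (bounded in probability) if the probability that a member exceeds $a$ in absolute value tends to $0$ as $a\to\infty$, uniformly over the family. Define the subspace
\begin{equation}
V=\{u\in\R^r:\ \text{the family } u\cdot c(x),\ x\in\R^d,\text{ is tight}\}.
\end{equation}
The following fact is known (see \cite{MS}); we include the short proof.

\begin{lem}\label{lem:cob}
If $u\in V$, there is a measurable real function $g_u$ with $u\cdot c(x)=g_u\circ T_x-g_u$ for all $x$. In particular $V\subset H$, and we may take $\varphi_u=e(g_u)$.
\end{lem}

\begin{proof}
Let $\R^d$ act on $\Omega\times\R$ by $(\omega,s)\mapsto(T_x\omega,s+u\cdot c(x,\omega))$, preserving $\mu\times ds$. Choose $a>0$ with $\mu(|u\cdot c(x)|\le a)\ge\frac12$ for all $x$. The indicator of $\Omega\times[-a,a]$ has inner product at least $a/2$ with each of its translates. So the mean ergodic theorem gives a nonzero invariant $f\in L^2(\Omega\times\R)$. The measure $|f(\omega,s)|^2ds$ has almost surely constant, nonzero mass, and it is shifted by $u\cdot c(x,\omega)$ when $\omega$ is replaced by $T_x\omega$. Let $g_u(\omega)$ be its least median.
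\end{proof}

Using a basis of $V$, we choose $g_u$ to depend linearly on $u$. The rest of $H$ may be uncountable even modulo $V$. To control it we put
\begin{equation}
N(\theta)=\sup_x\big\|1-e(\theta\cdot c(x))\big\|_{L^2(\mu)},\qquad H_\delta=\{\theta:N(\theta)\le\delta\}.
\end{equation}
Metrics of this kind are familiar from the eigenvalue groups of nonsingular transformations \cite{HMP}. The important property here is (c) below, which says that $H_1$ is tangent at the origin to $\ker M\tr$.

\begin{lem}\label{lem:flat}
\begin{enumerate}
\item[(a)] The sets $H_\delta$ are closed and symmetric, and $H_\delta+H_{\delta'}\subset H_{\delta+\delta'}$. Moreover $\|Q_\theta1\|^2\ge1-N(\theta)^2/2$, so $H_1\subset H$.
\item[(b)] For $0<\delta\le1$ and $\rho>0$, the group $H$ is a countable union of compact sets $Z$ with $\operatorname{diam}Z\le\rho$ and $Z-Z\subset H_\delta$.
\item[(c)] There is a nondecreasing function $\eta$, with $\eta(s)\to0$ as $s\to0$, such that
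\[
|M\tr\theta|\le\eta(|\theta|)\,|\theta|\qquad\text{for all }\theta\in H_1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $N$ is even, subadditive, and a supremum of continuous functions. Also $\operatorname{Re}\E[U_x^\theta1]\ge1-N(\theta)^2/2$ for every $x$. Average this inequality over $x$.

(b) As $L^2(\mu)$ is separable, $H$ splits into countably many sets of diameter at most $\rho$ on each of which $\|\varphi_\theta-\varphi_{\theta'}\|\le\delta/2$. For $f=\varphi_\theta\overline{\varphi_{\theta'}}$, equation (\ref{eq:phi}) gives
\[
\big\|1-e((\theta-\theta')\cdot c(x))\big\|=\|f-f\circ T_x\|\le2\|f-1\|\le\delta .
\]
By (a), the closure $Z$ of such a set still satisfies $Z-Z\subset H_\delta$, and therefore still lies in $H$.

(c) Let $\theta\in H_1$ with $k=M\tr\theta\ne0$, and take $x=k/(2|k|^2)$. Then $\theta\cdot c(x)=\frac12+\theta\cdot D(x)$, so
\[
1\ge N(\theta)\ge\E\big|1+e(\theta\cdot D(x))\big|\ge2-2\pi|\theta|\,\E|D(x)| .
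\]
Since $|x|=1/(2|k|)$, this says that $|k|\le\pi|\theta|\,\E|D(x)|/|x|$. As $\theta\to0$ we have $|x|\ge1/(2\|M\||\theta|)\to\infty$, and Lemma~\ref{lem:erg} applies.
\end{proof}

\begin{lem}\label{lem:stein}
Let $W\subset\R^r$ be a subspace, let $W_0=W\cap\ker M\tr$, and let $\Pi:W\to W_0$ be a linear projection. If $\Pi(H\cap W)$ has positive Lebesgue measure in $W_0$, then $W_0\subset V$.
\end{lem}

\begin{proof}
The map $M\tr$ is injective on $\ker\Pi$, so $|\theta-\Pi\theta|\le C|M\tr\theta|$ on $W$. By Lemma~\ref{lem:flat}(c) there is $\rho>0$ such that
\begin{equation}
\theta\in H_1\cap W,\quad|\theta|\le3\rho,\quad\Pi\theta=0\qquad\Longrightarrow\qquad\theta=0. \label{eq:unique}
\end{equation}
Fix $0<\delta\le\frac13$. By Lemma~\ref{lem:flat}(b) there is a compact $Z\subset H\cap W$, with $\operatorname{diam}Z\le\rho$ and $Z-Z\subset H_\delta$, such that $\Pi Z$ has positive measure. By Steinhaus' theorem, $\Pi(Z-Z)$ contains a ball $O$ about the origin of $W_0$. For $u\in O$ choose $\sigma(u)\in Z-Z$ with $\Pi\sigma(u)=u$.

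The vector $\sigma(u)-2\sigma(u/2)$ satisfies the hypotheses of (\ref{eq:unique}), so it vanishes. Hence $2^{-j}\sigma(u)=\sigma(2^{-j}u)\in H_1$ for every $j\ge0$, and Lemma~\ref{lem:flat}(c) yields
\[
|M\tr\sigma(u)|\le\eta\big(2^{-j}|\sigma(u)|\big)\,|\sigma(u)|\longrightarrow0\qquad(j\to\infty).
\]
Thus $\sigma(u)\in W_0$, which means that $\sigma(u)=u$. We have shown that $O\subset H_\delta$.

As $\delta$ can be arbitrarily small, $N(u)\to0$ when $u\to0$ in $W_0$. For $u\in W_0$ and $b>0$, the truncation inequality for characteristic functions gives
\[
\mu\Big(|u\cdot c(x)|\ge\frac1{\pi b}\Big)\le\frac1b\int_{-b}^b\Big(1-\E\cos\big(2\pi s\,u\cdot c(x)\big)\Big)ds\le\sup_{|s|\le b}N(su)^2 .
\]
The right side does not depend on $x$ and tends to $0$ with $b$. So $u\in V$.
\end{proof}

\section{Families of Projections and Average Unit Cells}

Let $t\mapsto L_t$ be a real analytic family of admissible projections, defined on a connected open subset $\mathcal U$ of a Euclidean space. Write $\Theta_t=L_t\tr$, so that $M\tr\Theta_t=\mathrm{Id}$. The wave vectors along which the deformation produces only tight displacements form the subspace
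\begin{equation}
\mathcal K=\{k\in\R^d:\ (\Theta_t-\Theta_{t'})k\in V\text{ for all }t,t'\in\mathcal U\}.
\end{equation}

\begin{theo}\label{th:main}
\begin{enumerate}
\item[(a)] The set $\Gamma=\{k\in\mathcal K:\Theta_tk\in H\}$ is a countable group that does not depend on $t$. For each $k\in\Gamma$, the intensity $I_{L_t}(k)$ is continuous in $t$.
\item[(b)] For all $t$ outside a set that is both Lebesgue null and meager, $\Theta_tk\in H$ holds only for $k\in\Gamma$. For these $t$, every Bragg peak lies in $\Gamma$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Independence of $t$ follows from $V\subset H$. Take the sets $Z$ of Lemma~\ref{lem:flat}(b) with $\delta=1$ and $\eta(\rho)\|\Theta_t\|<1$. If $\Theta_tk$ and $\Theta_tk'$ lie in the same $Z$, then
\[
|k-k'|=|M\tr\Theta_t(k-k')|\le\eta(\rho)\|\Theta_t\|\,|k-k'|,
\]
so $k=k'$. Hence $\Gamma$ is countable. Fix $t_0\in\mathcal U$. For $k\in\Gamma$, Lemmas~\ref{lem:section} and \ref{lem:cob} give
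\begin{equation}
I_{L_t}(k)=\big|\big\langle\varphi_{\Theta_{t_0}k}\;e\big(g_{(\Theta_t-\Theta_{t_0})k}\big)\big\rangle\big|^2 , \label{eq:cont}
\end{equation}
which is continuous in $t$ by dominated convergence.

(b) \emph{Step 1: peaks move with zero velocity.} Fix a closed ball $\mathcal B\subset\mathcal U$ and a compact set $\mathcal A\subset\R^d\setminus\mathcal K$. Choose $C_1$ with
\[
|\Theta_tk-\Theta_{t'}k'|\le C_1\big(|k-k'|+|t-t'|\big)\qquad\text{on }\mathcal B\times\mathcal A.
\]
Let $Z$ be one of the sets of Lemma~\ref{lem:flat}(b), with $\delta=1$ and $C_1\eta(\rho)\le\frac12$, and put
\[
\mathcal E=\{t\in\mathcal B:\ \Theta_tk\in Z\text{ for some }k\in\mathcal A\}.
\]
This set is compact, and countably many such sets cover the exceptional parameters. Since a compact null set is nowhere dense, it suffices to prove that $\mathcal E$ is null.

Suppose that $\theta=\Theta_tk$ and $\theta'=\Theta_{t'}k'$ lie in $Z$, with $t,t'\in\mathcal B$ and $k,k'\in\mathcal A$. By Lemma~\ref{lem:flat}(c),
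\[
|k-k'|=|M\tr(\theta-\theta')|\le C_1\,\eta(|\theta-\theta'|)\,\big(|k-k'|+|t-t'|\big).
\]
This shows first that $|k-k'|\le|t-t'|$. So $k=k(t)$ is a Lipschitz function on $\mathcal E$, and $|\theta-\theta'|\le2C_1|t-t'|$. Substituting these bounds back, we get
\begin{equation}
|k(t)-k(t')|=o(|t-t'|)\qquad\text{uniformly for }t,t'\in\mathcal E. \label{eq:zero}
\end{equation}
(A function on a Cantor set can satisfy (\ref{eq:zero}) and still take uncountably many values, so more work is needed.)

\emph{Step 2: the tangent vectors.} Assume that $\mathcal E$ has positive measure. Choose a subspace $K\subset\R^d$ of least dimension such that $\{t\in\mathcal E:k(t)\in K\}$ has positive measure, and replace $\mathcal E$ by this compact set. Put
\[
W_0=\operatorname{span}\{(\Theta_t-\Theta_{t'})k:\ t,t'\in\mathcal U,\ k\in K\},\qquad W=W_0\oplus\Theta_{t_0}K .
\]
Because $M\tr\Theta_t=\mathrm{Id}$, the sum is direct and $W_0=W\cap\ker M\tr$. For $t\in\mathcal E$, the vector $\theta(t)=\Theta_tk(t)$ lies in $H\cap W$.

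Let $\mathbf e_i$ be the coordinate vectors of the parameter space. Call $t\in\mathcal E$ \emph{regular} if, for each $i$, the set $\{s\in\R:t+s\mathbf e_i\in\mathcal E\}$ has density one at $0$. By the theorems of Fubini and Lebesgue, almost every $t\in\mathcal E$ is regular. The vectors
\[
v_i(t)=(\partial_i\Theta_t)\,k(t),\qquad t\text{ regular},
\]
belong to $W_0$. We claim that they span it.

First note that if $h:\mathcal U\to\R^d$ is smooth and $k\cdot h=0$ almost everywhere on $\mathcal E$, then $k\cdot\partial_ih=0$ almost everywhere on $\mathcal E$. Indeed, almost every point $t$ of the zero set of $k\cdot h$ is a limit of other points $t'=t+s\mathbf e_i$ of that set, and (\ref{eq:zero}) gives
\[
0=k(t')\cdot h(t')-k(t)\cdot h(t)=s\,k(t)\cdot\partial_ih(t)+o(s).
\]
Now let $p\in\R^r$ be orthogonal to all the $v_i(t)$. Then $k(t)\cdot\partial_i(L_tp)=0$ almost everywhere on $\mathcal E$. By induction, for almost every $t\in\mathcal E$, all derivatives of positive order of the function $t'\mapsto k(t)\cdot L_{t'}p$ vanish at $t'=t$. This function is analytic and $\mathcal U$ is connected, so it is constant. Thus $k(t)$ lies almost everywhere in the subspace
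\[
K_p=\{k\in K:\ k\cdot L_{t'}p\text{ does not depend on }t'\}.
\]
By minimality $K_p=K$. This says that $p\perp W_0$, and the claim follows.

\emph{Step 3: adding peaks.} Suppose that $q=\dim W_0>0$, and choose a basis $v_{i_1}(t_1),\dots,v_{i_q}(t_q)$ of $W_0$. Let $\Pi:W\to W_0$ be the projection along $\Theta_{t_0}K$. Consider
\[
\Phi(s_1,\dots,s_q)=\Pi\sum_{a=1}^q\theta(t_a+s_a\mathbf e_{i_a}),
\]
defined when all the points $t_a+s_a\mathbf e_{i_a}$ lie in $\mathcal E$. By regularity, this domain has positive measure in every neighborhood of $0$. Since $H$ is a group, $\Phi$ takes its values in $\Pi(H\cap W)$. By (\ref{eq:zero}),
\[
\Phi(s)-\Phi(s')=\sum_a(s_a-s_a')\,v_{i_a}(t_a)+o(|s-s'|)\qquad(s,s'\to0).
\]
So near $0$ the map $\Phi$ is injective with a Lipschitz inverse, and its image cannot be null. Lemma~\ref{lem:stein} gives $W_0\subset V$, an inclusion that is trivial when $q=0$. It follows that $K\subset\mathcal K$. This contradicts $k(t)\in K\cap\mathcal A$.
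\end{proof}

We now let all admissible projections vary. Since $L_0D$ is bounded and $\R^r=\ker M\tr\oplus L_0\tr\R^d$, the fluctuation $D$ is tight exactly when $\ker M\tr\subset V$. In that case we define $G:\Omega\to\R^r$ by
\begin{equation}
u\cdot G=g_u\quad(u\in\ker M\tr),\qquad L_0G=0.
\end{equation}
The vector $G$ is the internal coordinate of the atom nearest the origin. Its distribution $P$ under $\langle\cdot\rangle$ plays the part of the average unit cell of \cite{BSW}. We write $\widehat P(u)=\langle e(-u\cdot G)\rangle$.

\begin{theo}\label{th:law}
For an integral lift, exactly one of the following holds.
\begin{enumerate}
\item[(I)] The fluctuation $D$ is tight. For every admissible $L$, the Bragg peaks lie in the group $\Gamma$ of eigenvalues of $(\Omega,\mu,T)$, and their intensities are continuous in $L$. This group contains $M\tr\Z^r$, and
\begin{equation}
I_L(k)=\big|\widehat P(L\tr k-z)\big|^2\qquad\text{for }k=M\tr z,\ z\in\Z^r. \label{eq:cell}
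\end{equation}
For each $\varepsilon>0$, the peaks of intensity greater than $1-\varepsilon$ are relatively dense.
\item[(II)] The fluctuation $D$ is not tight. For all admissible $L$ outside a null and meager set, the only Bragg peak is $k=0$.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that $D$ is tight. Then $(L-L_0)\tr k\in\ker M\tr\subset V$, so $L\tr k\in H$ if and only if $L_0\tr k\in H$. A function $\varphi$ satisfies (\ref{eq:phi}) with $\theta=L_0\tr k$ exactly when $f=\varphi\,e(-k\cdot0^*)$ is unimodular and satisfies $f\circ T_x=e(k\cdot x)f$. This identifies $\Gamma$, and continuity follows as in (\ref{eq:cont}).

Every $z\in\Z^r$ lies in $H$, with $\varphi_z=1$. For $k=M\tr z$, the vector $u=L\tr k-z$ lies in $\ker M\tr$. So we may take $\varphi_{L\tr k}=e(u\cdot G)$, which gives (\ref{eq:cell}). Finally, for each $\delta>0$ the vectors $k'$ for which $L\tr k'$ is within $\delta$ of some $z\in\Z^r$ are relatively dense, by almost periodicity. For such a pair, $k=M\tr z$ satisfies $|k-k'|\le C\delta$ and $|L\tr k-z|\le C\delta$. Since $\widehat P$ is continuous and $\widehat P(0)=1$, the last assertion of (I) follows.

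Suppose that $D$ is not tight, and pick $u\in\ker M\tr\setminus V$. Cover the admissible projections by countably many open balls, and regard each ball as a family. Given $k\ne0$ and $L$ in a ball, $L'=L+\varepsilon ku\tr$ lies in the same ball for small $\varepsilon>0$, and $(L'-L)\tr k=\varepsilon|k|^2u\notin V$. Hence $\mathcal K=\{0\}$, and Theorem~\ref{th:main}(b) applies.
\end{proof}

\section{1D Analysis of Modified Chains}

Let $\nu$ be an ergodic measure for the shift $S$ on sequences $w\in\{1,\dots,r\}^{\Z}$, with letter frequencies $m_i>0$. Let $p_n(w)$ be the population vector of $w_0\cdots w_{n-1}$, extended to negative $n$ by additivity. For positive spacings $\ell=(\ell_1,\dots,\ell_r)$ with $\ell\cdot m=1$, the modified chain has atoms at
\begin{equation}
x_n=\ell\cdot p_n .
\end{equation}
This is the case $d=1$ above, with $M=m$, $L=\ell$ and $L_0=(1,\dots,1)$. Every such $\ell$ is admissible. The results apply to any individual sequence whose word frequencies are given by $\nu$.

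A point of $\Omega$ consists of the sequence $w$ read from the atom $0^*$, together with the position of $0^*$, which is uniform on $(-\frac12,\frac12)$ and independent of $w$. The functions $\varphi_\theta$ and $G$ do not depend on this position, since $c(x)=0$ as long as $x^*=0^*$. So $\theta\in H$ means that
\begin{equation}
\varphi(Sw)=e(\theta_{w_0})\,\varphi(w) \label{eq:1d}
\end{equation}
has a unimodular measurable solution. For $\theta=k\ell$ the intensity is then $|\int\varphi\,d\nu|^2=\|Q_\theta1\|^2$.

We say that the sequence is \emph{balanced in probability} if $p_n-nm$ is tight. This is case (I) of Theorem~\ref{th:law}, and it gives
\begin{equation}
p_n-nm=G\circ S^n-G. \label{eq:G}
\end{equation}

\begin{theo}\label{th:chains}
For every ergodic sequence the following statements hold.
\begin{enumerate}
\item[(a)] The pattern has period $k_0$ if and only if $I_\ell(k_0)=1$, and if and only if $k_0\ell\in\Z^r$.
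\item[(b)] The functions $\ell\mapsto I_\ell(k)$ are all continuous if and only if the sequence is balanced in probability. Otherwise, at every commensurate $\ell$ some intensity jumps by $1$.
\item[(c)] These three conditions are equivalent: (i) the pattern is discrete for every $\ell$; (ii) it is discrete for a set of $\ell$ that is not null; (iii) the sequence is balanced in probability and $(S,\nu)$ has pure point spectrum.
\item[(d)] If some $e(m_i)$ is not an eigenvalue of $(S,\nu)$, then for almost every $\ell$ the only Bragg peak is $k=0$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) This is essentially the known periodicity of the diffraction of lattice subsets \cite{Baake}. The measure $\gamma_\ell$ is the sum over $n\in\Z$ of the distributions of $x_n$. If $k_0\ell\in\Z^r$, then $e(k_0x)=1$ on its support, so $\widehat\gamma_\ell$ has period $k_0$. Periodicity implies $I_\ell(k_0)=I_\ell(0)=1$. If $I_\ell(k_0)=1$, the solution of (\ref{eq:1d}) is constant, so $e(k_0\ell_i)=1$ for all $i$.

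(b) In case (I) the intensities are continuous. In case (II), let $k_0\ell\in\Z^r$ with $k_0\ne0$. Then $I_\ell(k_0)=1$, while $I_{\ell'}(k_0)=0$ for almost every $\ell'$.

(c) We use the theorem that a translation invariant probability measure on a compact space of Delone sets has pure point diffraction if and only if its dynamical spectrum is pure point \cite{BL04}. The labeled chains form the flow over $S$ under the function $\ell_{w_0}$. When the sequence is balanced in probability, (\ref{eq:G}) shows that this function is cohomologous to $1$. The flow is then isomorphic to the unit suspension, which has pure point spectrum exactly when $S$ does. The unlabeled chains are a factor of the flow, so (iii) implies (i). Clearly (i) implies (ii).

Assume (ii). The pattern cannot equal $\delta_0$, because $\gamma_\ell$ has an atom at $0$ and so is not Lebesgue measure. This excludes case (II). Choose $\ell$ with distinct entries and a discrete pattern. The spacings then determine the labels, so the flow itself has pure point spectrum. Hence so does $S$.

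(d) In case (I), equation (\ref{eq:G}) gives $e(-G_i)\circ S=e(m_i)\,e(-G_i)$, so every $e(m_i)$ is an eigenvalue. Under the hypothesis we are therefore in case (II).
\end{proof}

For the Fibonacci sequence, the number of $A$'s among $n$ terms is $\lfloor y+n/\tau\rfloor$, where $\tau$ is the golden mean and $y$ is uniform on $[0,1)$. Thus $G=(-y,y)$, and $P$ is uniform on a segment. With $z=(n_1+n_2,n_1)$, equation (\ref{eq:cell}) becomes
\begin{equation}
I(k)=\Big(\frac{\sin\xi}{\xi}\Big)^2,\qquad k=n_1+\frac{n_2}\tau,\qquad\xi=\pi\big(k(A-B)-n_2\big).
\end{equation}
Up to the choice of units, this is the formula of \cite{BSW}.

Part (d) shows how easily this behavior is lost. Code a rotation by any irrational $\alpha$ with an interval of length $\beta$, as in the chains of Aubry, Godr\`eche and Luck \cite{AGL} (see also \cite{GP}). All eigenvalues of the shift have the form $e(j\alpha)$. So whenever $\beta\notin\Z+\alpha\Z$, almost every $\kappa$ leaves only the central peak. The same reasoning applies to an ergodic rotation of any compact metric abelian group and any measurable window, provided that the measure $\beta$ of the window is such that $e(\beta)$ is not an eigenvalue. For example, let the $n$-th spacing be $A$ when $n$ is square-free and $B$ otherwise. This sequence has pure point spectrum consisting of roots of unity \cite{CeSi}, but the frequency $6/\pi^2$ is irrational. For almost every $\kappa$ the chain has no Bragg peak other than $k=0$.

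\section{Discussion of the Results}

We first show that neither case of Theorem~\ref{th:law} can be sharpened in the obvious way. Both examples have two letters of equal frequency, with spacings $A=1+\varepsilon$ and $B=1-\varepsilon$. Then $x_n=n+\varepsilon h_n$, where $h_n=p_n^A-p_n^B$.

\begin{prop}
There is an ergodic sequence with unbounded discrepancy that is balanced in probability and satisfies $I(1)=1-2\sqrt{\pi|\varepsilon|}+O(|\varepsilon|)$.
\end{prop}

\begin{proof}
Define $a_j>0$ by $\sum_{j\ge1}a_jz^j=1-\sqrt{1-z}$, and put $a_0=0$. Let $y_n$ be the stationary Markov chain on $\{1,2,\dots\}$ in which the steps $j\to j+1$ and $j+1\to j$ each occur with probability $a_j/2$. It is irreducible, hence ergodic, and $y_0=j$ with probability $(a_{j-1}+a_j)/2$. Write $A$ for a step up and $B$ for a step down. Then $h_n=y_n-y_0$ is tight and unbounded. By recurrence $y_0=1-\min_nh_n$ is a function of the sequence, and $e(\varepsilon y_0)$ solves (\ref{eq:1d}) for $\theta=\ell$. Therefore
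\[
I(1)=\cos^2(\pi\varepsilon)\,\big|1-\sqrt{1-e(\varepsilon)}\big|^2 ,
\]
and $\operatorname{Re}\sqrt{1-e(\varepsilon)}=\sqrt{\pi|\varepsilon|}+O(|\varepsilon|)$.
\end{proof}

Case (I) is thus strictly larger than the class of finitely balanced sequences in \cite{Sadun}. The smoothness found in \cite{BSW} can also fail there, although continuity cannot.

\begin{prop}
There is an ergodic sequence in case (II) for which the set of $\kappa$ with $I(1)\ge9/10$ has Hausdorff dimension $1$.
\end{prop}

\begin{proof}
Let $q_j=2^{(j+2)^3}$, and define words
\[
W_0=AB,\qquad W_{j+1}=W_j^{n_j}A^{q_j}W_j^{n_j}B^{q_j},
\]
with $n_j$ so large that $\delta_j=2q_j/|W_{j+1}|\le2^{-j}/200$. For $J>j$, the word $W_J$ consists of copies of $W_j$ and of inserted runs, and the runs fill a fraction at most $\sum_{i\ge j}\delta_i\le2^{-j}/100$ of it. Hence the word frequencies in $W_J$ converge to a shift invariant measure $\nu$. This measure is ergodic, as in any rank one construction. Indeed, for large $j$, the frequency of a fixed word in a very long window is close to its frequency in $W_j$ unless those runs fill a noticeable part of the window, and this is unlikely by Markov's inequality.

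Each $W_j$ contains as many $A$'s as $B$'s. For $n=|W_{j+1}|/2$, we therefore have $h_n=q_j$ whenever the starting point lies in the first block $W_j^{n_j}$ of a copy of $W_{j+1}$. This has probability at least $0.49$, so $h_n$ is not tight.

Now suppose that
\begin{equation}
|\varepsilon|+\sum_j\operatorname{dist}(\varepsilon q_j,\Z)\le\frac1{100}. \label{eq:cantor}
\end{equation}
Let $y_i$ be the excess of $A$'s over $B$'s among the first $i$ letters of $W_J$. At the positions belonging to the original copies of $W_0$, which are at least $99\%$ of all positions, $y_i=b+\sum_{j<J}b_jq_j$ with $b,b_j\in\{0,1\}$. So the mean of $|1-e(\varepsilon y_i)|^2$ over $W_J$ is at most $(2\pi/100)^2+4/100<1/20$. Comparing positions $i$ and $i+n$ and letting $J\to\infty$, we obtain
\[
\int|1-e(\varepsilon h_n)|^2\,d\nu\le\frac15\qquad\text{for all }n.
\]
Thus $N(\ell)^2\le1/5$, and Lemma~\ref{lem:flat}(a) gives $I(1)=\|Q_\ell1\|^2\ge9/10$.

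Condition (\ref{eq:cantor}) holds if the binary digits of $\varepsilon\in[0,1)$ vanish in the first $8$ places and, for each $j$, in the $j+9$ places following place $(j+2)^3$. The prescribed places have density zero. By the mass distribution principle, applied with the other digits independent and uniform, these $\varepsilon$ form a set of dimension $1$. So do the ratios $\kappa=(1+\varepsilon)/(1-\varepsilon)$.
\end{proof}

``Almost every'' therefore cannot be replaced by ``all but countably many'', nor by any nontrivial bound on dimension. This is in contrast to the substitutions treated in \cite{CS1}, where the exceptional spacings lie in countably many proper subspaces.

It is worth comparing Theorem~\ref{th:law} with the theory of Meyer sets. A Delone set of finite local complexity is a Meyer set exactly when its address map stays within a bounded distance of a linear map \cite{Lagarias}, and Meyer sets have relatively dense Bragg peaks \cite{Strungaru}. Case (I) is the same condition with ``bounded'' replaced by ``bounded in probability''. The theorem shows that this weaker condition is both necessary and sufficient for any nontrivial peak to survive a typical change of shape.

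The part of Theorem~\ref{th:main} that concerns $H$ uses only ergodicity, the cocycle identity and the estimate $\E|D(x)|=o(|x|)$. In one dimension, (\ref{eq:1d}) with $\theta=k\ell$ is the equation for $k$ to be an eigenvalue of the flow, so in case (II) almost every tiling flow is weakly mixing. More generally, let $S$ be any ergodic automorphism of a standard probability space, and let $f>0$ be integrable and not cohomologous to a constant. Use the Birkhoff sums of $(f,1)$ as a cocycle over the unit suspension, with $L_a=(1,a)/(a+\int f)$. Then $\mathcal K=\{0\}$ by Lemma~\ref{lem:cob}, and the flow under $f+a$ is weakly mixing for almost every $a>0$.

Finally, the method does not identify the exceptional parameters of a given structure, and it does not decide whether the diffuse scattering in case (II) is singular or absolutely continuous. Both questions depend on more than the size of the fluctuation.

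\end{document}
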